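# Additivization is multiplicative: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick's theorem on multiplicative structures says that the additivization of a multiplicative theory of Waldhausen ∞-categories is multiplicative in a universal way. We give a short proof that uses no Goodwillie calculus, no virtual Waldhausen ∞-categories and no $S_\bullet$-construction. It rests on one observation: an exact functor out of the ∞-category of cofibre sequences is the same thing as a natural transformation of exact functors. The printed statement needs a correction. It omits the usual cube condition on multiexact functors, and we show by an explicit example that it is false without it. We prove the theorem for all Waldhausen ∞-categories with this condition restored. We also prove it without the condition on a class that contains all exact categories and all pointed finitely cocomplete ∞-categories.

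## 1. Introduction

### Definitions

Let $\mathrm{Wald}$ be the ∞-category of small Waldhausen ∞-categories and exact functors [B1]. For $C\in\mathrm{Wald}$, let $E(C)$ be the ∞-category of cofibrations $X\rightarrowtail Y$, or equivalently of cofibre sequences. As in [W, B1], a map $(X\rightarrowtail Y)\to(X'\rightarrowtail Y')$ is a cofibration if $X\to X'$ and $X'\cup_XY\to Y'$ are cofibrations. The functors $s,m,q\colon E(C)\to C$ send $X\rightarrowtail Y$ to $X$, $Y$ and $Y/X$.

Fix an ∞-topos $\mathcal X$. A *theory* is a functor $\phi\colon\mathrm{Wald}\to\mathcal X$ that preserves filtered colimits and satisfies $\phi(0)\simeq *$. It is *additive* if, for every $C$, both maps

$$(s,q),\ (s,m)\colon\ \phi(E(C))\longrightarrow\phi(C)\times\phi(C)\tag{1}$$

are equivalences. This is the definition in [B2, 0.3]. The first condition says that $\phi$ splits cofibre sequences. Given the first, the second says that the shear map of $\phi(C)$ is an equivalence, that is, that $\phi(C)$ is grouplike.

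The left adjoint $L$ of the inclusion $\mathrm{Add}(\mathcal X)\subset\mathrm{Thy}(\mathcal X)$ is *additivization*. Let $\iota C$ be the space of objects of $C$. Then $L\iota$ is algebraic $K$-theory, $K(C)=\Omega|\iota S_\bullet C|$ [B1, §10].

A functor $F\colon\prod_{i\in I}C_i\to D$, with $I$ finite, is *separately exact* if it is exact in each variable. It is *multiexact* if it also satisfies the **cube condition**: for all cofibrations $f_i$ in $C_i$, the corner map of the cube $F((f_i)_{i\in I})$ is a cofibration. (Corner maps are recalled in §2. For two variables this is the pushout-product condition.) The two notions give ∞-operads

$$\mathrm{Wald}^{\otimes}\ \text{(multiexact)}\quad\subset\quad\mathrm{Wald}^{\mathrm{sep}}\ \text{(separately exact)}.$$

A *multiplicative theory* on either operad is a map of ∞-operads to $\mathcal X^\times$ whose underlying functor is a theory. Write $\mathrm{Thy}^\otimes(\mathcal X)$ for the ∞-category of multiplicative theories on $\mathrm{Wald}^\otimes$, and $\mathrm{Add}^\otimes(\mathcal X)$ for the full subcategory of additive ones.

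### Results

**Theorem A.** *For every ∞-topos $\mathcal X$, the inclusion $\mathrm{Add}^\otimes(\mathcal X)\subset\mathrm{Thy}^\otimes(\mathcal X)$ has a left adjoint that covers $L$. For $\mathcal X$ the ∞-category $\mathcal S$ of spaces, $K$-theory is the initial additive and multiplicative theory.*

This is the main theorem of [B2] (Theorems 3.6 and 3.13 there), with one difference. Barwick deliberately drops the cube condition [B2, 1.5] and states the theorem for $\mathrm{Wald}^{\mathrm{sep}}$. **That statement is false.** Since $\iota$ is multiplicative on $\mathrm{Wald}^{\mathrm{sep}}$, it would contradict the following result.

**Theorem B.** *The functor $K\colon\mathrm{Wald}\to\mathcal S$ has no extension to a map of ∞-operads $\mathrm{Wald}^{\mathrm{sep}}\to\mathcal S^\times$.*

There is a second repair, which keeps separately exact functors. Call $C$ *regular* if a map in $E(C)$ is a cofibration whenever its images under $s$, $m$ and $q$ are. The cofibrations of $E(C)$ are described in this termwise way in [B2, 0.2], so the regular $C$ are exactly those for which that description is correct. They include pointed finite sets, exact categories, and every $C$ in which all maps are cofibrations. The last case is the setting of the application to the Deligne conjecture in [B2, 3.9].

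**Theorem C.** *Every separately exact functor with regular target is multiexact. Theorem A holds for the ∞-operad of regular Waldhausen ∞-categories and separately exact functors.*

### Previous work and what is new

For ordinary Waldhausen categories, $K$-theory is multiplicative with respect to multiexact functors by Waldhausen [W] and Blumberg–Mandell [BM]. Zakharevich [Z] showed that these functors form a closed multicategory. Lemmas 1–3 below are ∞-categorical versions of her results.

For stable ∞-categories, the multiplicative universal property of $K$-theory is due to Blumberg–Gepner–Tabuada [BGT]. Nikolaus [N] gives a general framework, and [C+, Cor. 4.1.20] is a recent treatment. Heine–Spitzweck–Verdugo [HSV] prove an analogue for exact ∞-categories with genuine duality. For general Waldhausen ∞-categories, the only argument I know is that of [B2].

That argument extends the tensor product to a derived ∞-category of virtual Waldhausen ∞-categories and descends it to a "fissile" localization. It then uses the structure theory of [B1] to identify additive theories with excisive functors, and proves that Goodwillie differentials are multiplicative.

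We replace all four steps by Lemma 5, which gives $E(C)\simeq A\otimes C$ for one fixed $A$. The analogous formula for stable ∞-categories is familiar. With it, Theorem A follows from Day's reflection argument [D], a standard device that is also used in [BGT, N, HSV]. The use of Day convolution to obtain initiality is as in [B2]. To my knowledge, this proof and Theorems B and C are new.

The proof of Theorem A occupies §§2–4 and includes the construction of the tensor product. No result of [B2] is used.

### Results quoted

Besides general ∞-category theory from [HTT, HA], we use the following.

**(Q1)** [B1, §4] $\mathrm{Wald}$ is compactly generated and has zero object $0$. Limits and filtered colimits are computed on the underlying ∞-categories and their subcategories of cofibrations.

**(Q2)** [B1, §5] $E(C)$ is a Waldhausen ∞-category, and $s,m,q$ are exact. In particular, pushouts along cofibrations are computed termwise.

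**(Q3)** [G; HA, §2.2.6] Let $V$ be a small symmetric monoidal ∞-category. Day convolution $\circledast$, the left Kan extension of the external product along $\otimes\colon V\times V\to V$, makes $\mathrm{Fun}(V,\mathcal X)$ symmetric monoidal. It preserves colimits in each variable. Its commutative algebras are the maps of ∞-operads $V^\otimes\to\mathcal X^\times$. For $\mathcal X=\mathcal S$ its unit is $\mathrm{Map}(\mathbf 1,-)$.

**(Q4)** [HA, 2.2.1.9] Let $L$ be a localization of a symmetric monoidal ∞-category, and suppose that $L$-equivalences are stable under tensoring with any object. Then $L$ and the inclusion of the local objects extend to an adjunction of ∞-operads. In particular, they lift to an adjunction on commutative algebras.

## 2. The tensor product

### Corner maps

Let $D\in\mathrm{Wald}$. To speak of colimits before we know that they exist in $D$, we form them in $\mathrm{Fun}(D,\mathcal S)^{\mathrm{op}}$. This ∞-category is cocomplete, and the Yoneda embedding of $D$ into it preserves all colimits that exist.

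An *$I$-cube* $X$ is a diagram indexed by the poset $[1]^I$ of subsets of $I$. Its *corner map* is

$$cX\colon\ \operatorname*{colim}_{J\subsetneq I}X_J\longrightarrow X_I .$$

When we say that $cX$ is a cofibration, this includes the assertion that its source lies in $D$.

The arrow $cX$ is the left Kan extension of $X$ along $\min\colon[1]^I\to[1]$. Since Kan extensions compose, we have the following rule.

> **(Fubini)** The corner map of an $(I\sqcup I')$-cube can be computed by first taking corner maps in the $I$-directions, and then taking the corner map of the resulting $(\{*\}\sqcup I')$-cube.

**Lemma 1.** *Suppose that the corner maps of all proper faces of a cube $X$ in $D$ are cofibrations. Then $cX$ lies in $D$, and $G(cX)\simeq c(GX)$ for every exact functor $G$ out of $D$.*

*Proof.* Let $U$ be a downward closed set of proper subsets of $I$. We show by induction on $|U|$ that $\operatorname{colim}_UX$ lies in $D$ and is preserved by $G$. For $U=\emptyset$ it is $0$. Otherwise choose a maximal $J\in U$. Then $\operatorname{colim}_UX$ is the pushout of

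$$\operatorname*{colim}_{U\setminus\{J\}}X\ \longleftarrow\ \operatorname*{colim}_{J'\subsetneq J}X_{J'}\ \rightarrowtail\ X_J .$$

The induction hypothesis applies to both colimits shown, and the right-hand map is a cofibration. ∎

Write $f_I=(f_i)_{i\in I}$ for a family of cofibrations. Fixing one variable of a multiexact functor $F$ at an object $X$ gives a multiexact functor: put $0\rightarrowtail X$ in that variable and use Fubini. So all faces of $F(f_I)$ have cofibrations as corner maps. If $G$ is also multiexact, Lemma 1 and Fubini give

$$c\,G(F(f_I),g_{I'})\simeq c\,G(cF(f_I),g_{I'}),$$

which is a cofibration. Thus multiexact functors are closed under composition and do form an ∞-operad $\mathrm{Wald}^\otimes$. Its space of operations $\mathrm{Mul}(C_I;D)$ is a union of components of $\iota\,\mathrm{Fun}(\prod C_i,D)$. In particular $\mathrm{Mul}(\emptyset;D)=\iota D$.

### The internal hom

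Let $[C,D]$ be the ∞-category of exact functors. Call $\alpha\colon F\to G$ a cofibration if, for every cofibration $f$ of $C$, the corner map of the naturality square $\alpha(f)$ is a cofibration. Taking $f=(0\rightarrowtail X)$ shows that each $\alpha_X$ is then a cofibration. Reading the square in its two directions gives two equivalent forms of the definition:

1. $F(f)\to G(f)$ is a cofibration in $E(D)$ for every cofibration $f$;
2. $X\mapsto\alpha_X$ is an exact functor $C\to E(D)$.

**Lemma 2.** *$[C,D]$ is a Waldhausen ∞-category, and the evaluation functors $[C,D]\to D$ are exact.*

*Proof.* By the first form and (Q2), the cofibrations include the equivalences and the maps $0\to G$, and they are closed under composition.

Given $F\rightarrowtail G$ and $F\to F'$, let $G'$ be the pointwise pushout. It preserves $0$ and pushouts along cofibrations, because colimits commute. For a cofibration $f$, the arrow $G'(f)$ is the pushout $F'(f)\cup_{F(f)}G(f)$ in $E(D)$. Hence $G'(f)$ is a cofibration of $D$, and $F'(f)\to G'(f)$ is a cofibration of $E(D)$. So $G'$ is exact and $F'\to G'$ is a cofibration. ∎

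**Lemma 3.** *Currying gives an equivalence $\mathrm{Mul}(C_I,C;D)\simeq\mathrm{Mul}(C_I;[C,D])$.*

*Proof.* By Lemma 2, both sides consist of separately exact functors $F\colon\prod C_i\times C\to D$. We show by induction on $|I|$ that such an $F$ is multiexact if and only if its adjoint $F^\sharp\colon\prod C_i\to[C,D]$ is.

Under either hypothesis, the proper faces of $F^\sharp(f_I)$ have cofibrations as corner maps, by fixing variables and induction. By Lemma 1, $\alpha=cF^\sharp(f_I)$ lies in $[C,D]$ and is computed pointwise. By Fubini, the corner map of $\alpha(f)$ is $cF(f_I,f)$. So the cube conditions for $F$ and $F^\sharp$ are equivalent.

When they hold, the edges of $F^\sharp(f_I)$ are cofibrations. Thus $F^\sharp$ is also separately exact, since zero objects and pushouts can be checked pointwise. ∎

Let $\mathrm{Ar}(D)$ be the space of arrows of $D$, and $\mathrm{Cof}(D)$ the space of cofibrations. By (Q1), the functors $\iota,\mathrm{Ar},\mathrm{Cof}\colon\mathrm{Wald}\to\mathcal S$ preserve limits and filtered colimits. They are therefore corepresented by compact objects [HTT, 5.5.2.7]. Let $\mathbf 1$ corepresent $\iota$, with universal object $u\in\mathbf 1$. Let $A$ corepresent $\mathrm{Ar}$.

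**Proposition 4.** *$\mathrm{Wald}^\otimes$ is a closed symmetric monoidal ∞-category with unit $\mathbf 1$ and internal hom $[-,-]$. A tensor product of compact objects is compact.*

*Proof.* Give $\mathrm{Fun}(\Delta^1,D)$ the termwise cofibrations. The second form of the definition of cofibrations gives

$$\mathrm{Ar}[C,D]\simeq\mathrm{Map}(C,\mathrm{Fun}(\Delta^1,D)),\qquad \mathrm{Cof}[C,D]\simeq\mathrm{Map}(C,E(D)).$$

By (Q1), $\mathrm{Fun}(\Delta^1,-)$ and $E$ preserve limits and filtered colimits. The functors $\mathrm{Ar}$ and $\mathrm{Cof}$ jointly detect equivalences. Hence $[C,-]$ preserves limits, and it preserves $\kappa$-filtered colimits if $C$ is $\kappa$-compact. By the adjoint functor theorem it has a left adjoint $-\otimes C$. If $C$ is compact, this left adjoint preserves compact objects.

Applying Lemma 3 repeatedly to move the variables $C_I$ into the target, we get

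$$\mathrm{Mul}(B\otimes C,C_I;D)\simeq\mathrm{Mul}(B,C,C_I;D),\qquad\mathrm{Mul}(\mathbf 1,C_I;D)\simeq\mathrm{Mul}(C_I;D).$$

So the universal binary and nullary operations remain universal in the presence of further variables. Their composites are therefore cocartesian lifts of the active maps, and the operad is symmetric monoidal. ∎

## 3. The key lemma

Let $\bar s,\bar m,\bar q\colon A\to\mathbf 1$ classify the arrows $0\to u$, $\ u\xrightarrow{=}u$ and $u\to0$.

**Lemma 5.** *There is an equivalence $E(C)\simeq A\otimes C$ under which $s,m,q$ become $\bar s\otimes C$, $\bar m\otimes C$, $\bar q\otimes C$.*

*Proof.* Define exact functors $e_0,e_1\colon C\to E(C)$ by $e_0X=(0\rightarrowtail X)$ and $e_1X=(X\xrightarrow{=}X)$. There is an evident map $e_0\to e_1$. We claim that

$$\mathrm{Map}(E(C),D)\longrightarrow\mathrm{Ar}[C,D],\qquad H\longmapsto(He_0\to He_1),\tag{2}$$

is an equivalence. Its inverse sends $\alpha\colon F\to G$ to the functor

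$$H_\alpha(X\rightarrowtail Y)=GX\cup_{FX}FY .$$

This functor preserves $0$ and pushouts along cofibrations, because colimits commute. It sends a cofibration $(X\rightarrowtail Y)\to(X'\rightarrowtail Y')$ to the composite

$$GX\cup_{FX}FY\ \longrightarrow\ GX'\cup_{FX}FY\simeq GX'\cup_{FX'}F(X'\cup_XY)\ \longrightarrow\ GX'\cup_{FX'}FY'.$$

The first map is a pushout of $G(X\rightarrowtail X')$, and the second is a pushout of $F(X'\cup_XY\rightarrowtail Y')$. So $H_\alpha$ is exact.

The map $H_\alpha e_0\to H_\alpha e_1$ is $\alpha$, naturally in $\alpha$. Conversely, in $E(C)$ there is a natural pushout

$$(X\rightarrowtail Y)\ \simeq\ e_1X\cup_{e_0X}e_0Y$$

along the cofibration $e_0X\to e_0Y$. Any exact $H$ preserves it, so $H$ is naturally recovered from $He_0\to He_1$. This proves the claim.

The map (2) is natural in $D$, and $\mathrm{Ar}[C,D]\simeq\mathrm{Map}(A\otimes C,D)$. Yoneda's lemma gives $E(C)\simeq A\otimes C$. Under (2), the functors $s,m,q$ correspond to the arrows $0\to\mathrm{id}_C$, $\ \mathrm{id}_C\xrightarrow{=}\mathrm{id}_C$ and $\mathrm{id}_C\to0$. So do $\bar s\otimes C$, $\bar m\otimes C$ and $\bar q\otimes C$. ∎

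In particular, $E(C)$ is compact when $C$ is, and

$$E(C)\otimes D\simeq E(C\otimes D)\quad\text{compatibly with }s,m,q.\tag{3}$$

## 4. Proof of Theorem A

**Step 1: restrict to compact objects.** Let $V\subset\mathrm{Wald}$ be the full subcategory of compact objects. It is essentially small, contains $0$ and $\mathbf 1$, and is closed under $\otimes$ and $E$.

By (Q1), theories are the same as functors $\phi\colon V\to\mathcal X$ with $\phi(0)\simeq*$. Both sides of (1) preserve filtered colimits in $C$, so additivity can be checked on $V$.

Multiplicative structures are also determined on $V$. Indeed, a map of ∞-operads $O^\otimes\to\mathcal X^\times$ is the same as a functor $\Phi\colon O^\otimes\to\mathcal X$ for which the inert maps give $\Phi(C_1,\dots,C_n)\simeq\prod\Phi(C_i)$ [HA, 2.4.1.7]. The inclusion

$$\textstyle\prod_i V_{/C_i}\ \subset\ V^\otimes_{/(C_1,\dots,C_n)}$$

has a left adjoint, given by cocartesian pushforward, so it is cofinal. The left Kan extension of such a $\Phi$ from $V^\otimes$ to $\mathrm{Wald}^\otimes$ therefore has values

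$$\operatorname*{colim}_{(B_i)\in\prod V_{/C_i}}\ \prod_i\Phi(B_i)\ \simeq\ \prod_i\ \operatorname*{colim}_{B_i\in V_{/C_i}}\Phi(B_i).$$

So these Kan extensions are exactly the operad maps $\mathrm{Wald}^\otimes\to\mathcal X^\times$ whose underlying functor preserves filtered colimits. By (Q3), restriction identifies $\mathrm{Thy}^\otimes(\mathcal X)$ with the ∞-category of commutative algebras $\phi$ in $(\mathrm{Fun}(V,\mathcal X),\circledast)$ such that $\phi(0)\simeq*$.

**Step 2: additive theories are local objects.** For $C\in V$, let $x\mapsto h(C,x)$ be the left adjoint of evaluation at $C$, so that

$$\mathrm{Map}(h(C,x),\phi)\simeq\mathrm{Map}_{\mathcal X}(x,\phi(C)).$$

The objects $h(C,x)$ generate $\mathrm{Fun}(V,\mathcal X)$ under colimits. The additive theories are exactly the objects that are local for the maps

$$\emptyset\to h(0,x),\qquad (s^*,q^*),\ (s^*,m^*)\colon\ h(C,x)\sqcup h(C,x)\to h(E(C),x),\tag{4}$$

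where $C\in V$ and $x\in\mathcal X$. It suffices to let $x$ range over a set of generators. By [HTT, 5.5.4.15], there is a localization $L$ of $\mathrm{Fun}(V,\mathcal X)$ onto $\mathrm{Add}(\mathcal X)$, and the $L$-equivalences form the strongly saturated class generated by (4). On theories, $L$ is additivization.

**Step 3: the localization is compatible with $\circledast$.** Since left Kan extensions compose, there is a natural equivalence

$$h(C,x)\circledast h(D,y)\simeq h(C\otimes D,x\times y).$$

By (3) and $0\otimes D\simeq0$, convolving a map in (4) with $h(D,y)$ gives another map in (4). Since $\circledast$ preserves colimits in each variable, convolving any $L$-equivalence with any object gives an $L$-equivalence.

By (Q4), $L$ lifts to a left adjoint of the inclusion of $\mathrm{Add}^\otimes(\mathcal X)$ into all commutative algebras. Its restriction to the full subcategory $\mathrm{Thy}^\otimes(\mathcal X)$ is the required left adjoint $L^\otimes$.

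Finally let $\mathcal X=\mathcal S$. The theory $\iota=\mathrm{Map}(\mathbf 1,-)$ is the unit for $\circledast$, so it is the initial commutative algebra $\iota^\otimes$. Hence $L^\otimes\iota^\otimes$ is initial in $\mathrm{Add}^\otimes(\mathcal S)$. Its underlying theory is $L\iota=K$. ∎

## 5. Proof of Theorem B

The example uses only ordinary categories with cofibrations, with the isomorphisms as weak equivalences. For such a category $C$, let $s_\bullet C$ be the simplicial set of objects of $S_\bullet C$. Then $K(C)\simeq\Omega|s_\bullet C|$, naturally in $C$ [W, Corollary to Lemma 1.4.1].

### A consequence of multiplicativity

Suppose that $K$ extends to $\mathrm{Wald}^{\mathrm{sep}}$. An object $T\in D$ is a nullary operation, so it gives a point $\langle T\rangle\in K(D)$. Let $n\in K_0(\mathrm{Fin}_*)=\mathbb Z$ be the class of $\langle S^0\rangle$. Naturality for the exact functor $\mathrm{Fin}_*\to D$ with $S^0\mapsto T$ shows that $\langle T\rangle$ has class $n[T]$ in $K_0(D)$.

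A separately exact functor $F\colon C\times D\to B$ gives a map $\mu\colon K(C)\times K(D)\to K(B)$ with $\mu(-,\langle T\rangle)\simeq K(F(-,T))$. If $[T]=[T']$, the maps $K(F(-,T))$ and $K(F(-,T'))$ are therefore freely homotopic. Since $\pi_1K(B)$ is abelian, we conclude that

$$[T]=[T']\ \text{ in }K_0(D)\quad\Longrightarrow\quad F(-,T)_*=F(-,T')_*\colon K_1(C)\to K_1(B).\tag{5}$$

We construct an $F$ that violates (5).

Given an inclusion of pointed sets, call an element of the larger set *new* if it is outside the smaller set, and *old* if it is a non-base element of the smaller set. The base point is neither old nor new.

### The target $B$

A *graph* consists of two countable pointed sets, of edges and of vertices, and two pointed maps, *tail* and *head*, from edges to vertices. Let $B$ be the category of graphs. An injection $\Gamma\subset\Gamma'$ is a cofibration if

* (a) no new edge has both an old tail and an old head, and
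* (b) the number $d(\Gamma,\Gamma')$ of new edges with old tail and new head is finite.

Isomorphisms and the maps $0\to\Gamma$ are cofibrations. A pushout leaves the new edges and vertices unchanged, and turns an old endpoint of a new edge into an old vertex or the base point. So cofibrations are stable under pushout.

Let $\Gamma_0\subset\Gamma_1\subset\Gamma_2$ be two cofibrations. The composite clearly satisfies (a). Consider the edges counted by $d(\Gamma_0,\Gamma_2)$. Those in $\Gamma_1$ are exactly the edges counted by $d(\Gamma_0,\Gamma_1)$. Those outside $\Gamma_1$ have their head outside $\Gamma_1$, by (a). So they are exactly the edges counted by $d(\Gamma_1,\Gamma_2)$ whose tail is in $\Gamma_0$. The other edges counted by $d(\Gamma_1,\Gamma_2)$ have their tail in $\Gamma_1\setminus\Gamma_0$, and these are the edges counted by $d(\Gamma_1/\Gamma_0,\Gamma_2/\Gamma_0)$. Therefore

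$$d(\Gamma_0,\Gamma_1)+d(\Gamma_1,\Gamma_2)=d(\Gamma_0,\Gamma_2)+d(\Gamma_1/\Gamma_0,\Gamma_2/\Gamma_0).\tag{6}$$

In particular the composite satisfies (b), so $B$ is a category with cofibrations. Equation (6) also says that $d$ is a $2$-cocycle on $s_\bullet B$. Evaluating it on Hurewicz images gives a homomorphism

$$\delta\colon K_1(B)=\pi_2|s_\bullet B|\longrightarrow\mathbb Z .$$

### The functor $F$

Let $C$ be the category whose objects are maps $f\colon P\to Q$ of countable pointed sets. A cofibration is a termwise injection for which only finitely many new elements of $P$ have old image in $Q$. This class contains the isomorphisms and the maps out of $0$, and it is closed under composition and pushout. Let $D\subset C$ be the full Waldhausen subcategory of objects with $P$ and $Q$ finite.

For $f\colon P\to Q$ in $C$ and $f'\colon P'\to Q'$ in $D$, let $F(f,f')$ be the graph with

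$$\text{edges }P\wedge P',\qquad\text{vertices }(Q\wedge P')\vee(P\wedge Q'),$$

in which the edge $(p,p')$ has tail $(fp,p')$ and head $(p,f'p')$.

The functor $F$ preserves $0$ and pushouts in each variable. It also preserves cofibrations in each variable:

* For a cofibration in the first variable, a new edge $(p,p')$ has $p$ new, so its head is not old. Its tail is old only if $fp$ is old. This happens for finitely many edges, because $P'$ is finite.
* For a cofibration in the second variable, no new edge has an old tail.

So $F\colon C\times D\to B$ is separately exact.

### The contradiction

In $D$ there is a cofibre sequence $X\rightarrowtail Y\to Z$ with

$$X=(*\to S^0),\qquad Y=(S^0\xrightarrow{=}S^0),\qquad Z=(S^0\to*).$$

Let $U\in C$ be the wedge of countably infinitely many copies of $X\vee Y\vee Z$. In $C$ we have cofibre sequences

$$\sigma\colon\ U\vee X\rightarrowtail U\vee Y\vee U\to Z\vee U,\qquad\quad\tau\colon\ U\rightarrowtail U\vee U\to U .$$

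Here $\tau$ is the split sequence, and $\sigma$ is its wedge with $X\rightarrowtail Y\to Z$. All six terms are isomorphic to $U$. After choosing isomorphisms, $\sigma$ and $\tau$ become $2$-simplices of $s_\bullet C$ with the same boundary. Together they form a $2$-sphere, which gives a class $\xi\in K_1(C)$ with Hurewicz image $\sigma-\tau$.

Let $T=(f'\colon P'\to Q')$ be an object of $D$. Since $d$ is additive under wedges,

$$\delta\big(F(-,T)_*\xi\big)=d\big(F(X,T),F(Y,T)\big).$$

The graph $F(X,T)$ has vertex set $P'$ and only the base edge. The graph $F(Y,T)$ has vertex set $P'\vee Q'$ and one edge from $p'$ to $f'p'$ for each $p'\in P'$. Hence

$$\delta\big(F(-,T)_*\xi\big)=\#\{p'\in P' : f'p'\neq*\}.$$

This is $1$ for $T=Y$ and $0$ for $T=X\vee Z$. But $[Y]=[X\vee Z]$ in $K_0(D)$, which contradicts (5). ∎

**Remark.** The corner map of $F(X\rightarrowtail Y,\,X\rightarrowtail Y)$ is the inclusion of the two endpoints of an edge. It violates (a), so $F$ is not multiexact. The proof of [B2, Lemma 2.3] ends by applying additivity to a sequence of functors that is only known to be a cofibre sequence on simple tensors. Additivity needs an exact functor into $E(-)$, and the cube condition is what supplies one.

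## 6. Proof of Theorem C

We first check the examples. If every map of $C$ is a cofibration, regularity is trivial. For pointed finite sets, injectivity of $Y/X\to Y'/X'$ gives $X'\cap Y=X$, so the corner map $X'\cup_XY\to Y'$ is injective. In an exact category, the corner map is the pullback of the admissible monomorphism $Y/X\to Y'/X'$ along $Y'\twoheadrightarrow Y'/X'$, so it is admissible.

Suppose that a family of exact functors with a common source and regular targets jointly detects cofibrations. Then the source is regular, since exact functors preserve the corner maps in question. So if $B$ is regular, then $E(B)$ is regular, by using $s,m,q$. Then $[C,B]$ is regular for every $C$, by using the exact functors $[C,B]\to E(B)$ that evaluate at the cofibrations of $C$.

**Separately exact functors.** Let $F\colon\prod C_i\times C\to B$ be separately exact, with $B$ regular. Let $g$ be a cofibration in one $C_i$, and fix the other variables $C_{i'}$. For a cofibration $X\rightarrowtail Y$ of $C$, the map that $g$ induces in $E(B)$ has images $F(g,X)$, $F(g,Y)$ and $F(g,Y/X)$ under $s,m,q$. These are cofibrations, so by regularity that map is a cofibration.

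Thus $F^\sharp\colon\prod C_i\to[C,B]$ is separately exact and has regular target. By induction on the number of variables it is multiexact. By Lemma 3, so is $F$. In particular, the full subcategory $\mathrm{Reg}$ of regular objects spans the same suboperad of $\mathrm{Wald}^\otimes$ and of $\mathrm{Wald}^{\mathrm{sep}}$.

**The reflection.** Let $\mathrm{Cof}'(B)$ be the space of maps in $E(B)$ that $s,m,q$ send to cofibrations. Then $B$ is regular exactly when $\mathrm{Cof}(E(B))\to\mathrm{Cof}'(B)$ is an equivalence. By (Q1), both functors preserve limits and filtered colimits. So $\mathrm{Reg}$ consists of the objects that are local for one map between compact objects. The inclusion $j\colon\mathrm{Reg}\to\mathrm{Wald}$ therefore preserves filtered colimits and has a left adjoint $R$.

Since $[C,-]$ preserves regular objects, $R$-equivalences are stable under $\otimes$. By (Q4), $R\dashv j$ is an adjunction of ∞-operads. By Lemma 5,

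$$RE(C)\simeq R(A\otimes C)\simeq R(A\otimes RC)\simeq E(RC),$$

compatibly with $s,m,q$. Hence precomposition gives an adjunction $j^*\dashv R^*$, on theories and on multiplicative theories, in which both functors preserve additivity and $j^*R^*\simeq\mathrm{id}$.

**Conclusion.** For a theory $\phi$ on $\mathrm{Wald}$ and an additive theory $\psi$ on $\mathrm{Reg}$,

$$\mathrm{Map}(j^*L\phi,\psi)\simeq\mathrm{Map}(L\phi,R^*\psi)\simeq\mathrm{Map}(\phi,R^*\psi)\simeq\mathrm{Map}(j^*\phi,\psi).$$

By Theorem A, the same holds for multiplicative theories with $L^\otimes$ in place of $L$. So the two left adjoints on $\mathrm{Reg}$ are $j^*LR^*$ and $j^*L^\otimes R^*$, and the second covers the first. The left adjoint $j^*$ preserves initial objects, so $K$-theory is also the initial additive and multiplicative theory on $\mathrm{Reg}$. ∎

## References

* **[B1]** C. Barwick, *On the algebraic K-theory of higher categories*, J. Topol. 9 (2016), 245–347.
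* **[B2]** C. Barwick, *Multiplicative structures on algebraic K-theory*, Doc. Math. 20 (2015), 859–878. Numbering follows arXiv:1304.4867.
* **[BGT]** A. Blumberg, D. Gepner, G. Tabuada, *Uniqueness of the multiplicative cyclotomic trace*, Adv. Math. 260 (2014), 191–232.
* **[BM]** A. Blumberg, M. Mandell, *Derived Koszul duality and involutions in the algebraic K-theory of spaces*, J. Topol. 4 (2011), 327–342.
* **[C+]** B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, *Hermitian K-theory for stable ∞-categories IV: Karoubi-Grothendieck-Witt theory*, arXiv:2611.13248.
* **[D]** B. Day, *A reflection theorem for closed categories*, J. Pure Appl. Algebra 2 (1972), 1–11.
* **[G]** S. Glasman, *Day convolution for ∞-categories*, Math. Res. Lett. 23 (2016), 1369–1385.
* **[HA]** J. Lurie, *Higher Algebra*, September 2017 version.
* **[HSV]** H. Heine, M. Spitzweck, P. Verdugo, *A multiplicative universal property for real algebraic K-theory*, arXiv:2609.26741.
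* **[HTT]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170, Princeton, 2009.
* **[N]** T. Nikolaus, *Stable ∞-operads and the multiplicative Yoneda lemma*, arXiv:1608.02901.
* **[W]** F. Waldhausen, *Algebraic K-theory of spaces*, Lecture Notes in Math. 1126, Springer, 1985, 318–419.
* **[Z]** I. Zakharevich, *The category of Waldhausen categories is a closed multicategory*, arXiv:1410.4834.
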